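\documentclass[fleqn,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2cm]{geometry}
\usepackage[round]{natbib}

\newcommand{\E}{\mathbb{E}}
\newcommand{\td}{t_{\mathrm{diff}}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cN}{\mathcal{N}}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}

\title{\Large\textbf{Finite-Sample Valid and Asymptotically Shortest\\ Intervals for Sample Average Treatment Effects}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study inference in a completely randomized experiment on any mixture of the sample average treatment effects on the treated (SATT) and on the controls (SATC), a class that includes the sample average treatment effect (SATE). \citet{sst} gave an interval for SATT whose coverage is asymptotic and requires that no unit be influential. We show that when the treated fraction $p$ is at most $\alpha$, there is an interval with the same asymptotic length that covers SATT with probability at least $1-\alpha$ at every sample size and for all real potential outcomes. No moment, tail or boundedness assumption is used. When $p>\alpha$, no bounded interval has this coverage. For every mixture and every $p$, we determine how many extreme outcomes must be of comparable size for a valid bounded interval to exist. Under that condition, or when the range of the outcomes is known, we construct a finite-sample valid interval whose leading term is the normal quantile times the sharp standard error bound. Finally, we prove that no valid interval, based on any statistic, is asymptotically shorter in the local minimax sense.
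\end{abstract}

\section{Introduction}

Most intervals reported for randomized experiments rest on a finite population central limit theorem. \citet{sst}, generalizing \citet{robins}, showed that the difference-in-means recentered at SATT is asymptotically normal with a variance that can be estimated consistently. They also derived its variance when it is recentered at any mixture $\omega\,\mathrm{SATT}+(1-\omega)\,\mathrm{SATC}$. Their results leave two gaps. The coverage is asymptotic, and it depends on a regularity condition involving potential outcomes that are never observed. Moreover, their efficiency comparisons hold the test statistic fixed, so they do not say how short a valid interval can be.

We close both gaps. For SATT, the regularity condition can be removed from the coverage guarantee if and only if the treated fraction $p$ is at most $\alpha$. For $p<\alpha$ it is enough to widen the usual interval by a multiple of the range of the observed control outcomes, divided by the number of treated units. The resulting interval is valid for every finite population, and whenever the regularity condition happens to hold, the widening is asymptotically negligible. Designs that treat a few percent of the units are common in online experiments, and in them SATT admits inference that uses nothing but the randomization. For no mixture other than SATT and SATC is this possible, in any design.

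The key result behind this statement covers all $\omega$ and all $p$. It turns any statistic that bounds the range of the outcomes, with probability at least $1-\alpha$ and in a sense defined below, into a finite-sample valid interval of asymptotically normal length. We complement it with a lower bound over all intervals. Together the two results identify the shortest asymptotic length for every mixture, and show that it is compatible with exact coverage.

The intuition for the threshold is as follows. The error of the normal approximation is controlled by the most extreme control potential outcome. With probability $p$ that unit is treated, the outcome is hidden, and the interval may undercover. With probability $1-p$ the outcome is seen, and the interval can be widened in proportion to it. When $p\le\alpha$, the overcoverage in the second case can pay for the undercoverage in the first, whatever the size of the outcome.

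Our results extend \citet{agl}, who found the sharp variance bound for SATE and the asymptotically narrowest conservative interval of Wald type; see also \citet{im}. We show that their length cannot be beaten by intervals of any other type, and that it can be attained with finite-sample coverage. Earlier finite-sample intervals for SATE require binary outcomes \citep{rh,ld} or a known range \citep{sandoval,freidling}. The latter papers use exponential inequalities. They attain the right rate, but with a factor such as $\sqrt{2\log(2/\alpha)}$ in place of the normal quantile. \citet{ckw} describe how Wald intervals fail when a few units dominate. Earlier optimality results concern the population average effect \citep{armstrong}, rates of estimation \citep{sandoval}, or worst-case squared error for bounded outcomes \citep{hull,sdt}.

For a single mean with a \emph{known} range, finite-sample intervals of asymptotically normal length were given by \citet{rw}, \citet{am} and \citet{mr}, the last of whom also consider sampling without replacement. With a known range, SATT is a one-sample problem of that kind. To our knowledge, the results here for an unknown range, the results for $0<\omega<1$, and the lower bound are new. We follow \citet{am} in using zero-bias couplings \citep{gr,gi} to obtain tail bounds with a Gaussian leading term. Our impossibility argument is the hidden outlier argument of \citet{bs}. The point is that here it stops working at an exact threshold. When one unit is treated, that threshold is the familiar one from conformal prediction \citep{vgs}.

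Section \ref{sec:example} gives an example, and Section \ref{sec:setting} fixes notation. Section \ref{sec:theory} states the results. Sections \ref{sec:analytic} and \ref{sec:super} treat two outcome models and super-population sampling. Sections \ref{sec:comments} and \ref{sec:discussion} contain remarks and a discussion. Proofs are in the appendix.

\section{Illustrative example}\label{sec:example}

Suppose that $m$ of $N=100m$ units are treated. Eighteen units have control potential outcome $1$ and the rest have $0$. Let $X$ of the eighteen be treated. The difference-in-means then exceeds SATT by $\{X-(18-X)/99\}/m$. The nominal 95\% interval of \citet{sst} has half-width at most $1.96\,(10/99)\sqrt{18-X}/m$. At $X=1$ these quantities are $0.828/m$ and $0.816/m$, and the gap grows with $X$. The interval therefore misses SATT with probability at least $1-0.99^{18}>0.16$, however large $N$ is.

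A correction of order $1/m$, times the observed range, repairs this example. Theorem \ref{thm:satt} shows that one such correction repairs every population at once.

\section{Setting, definitions and notation}\label{sec:setting}

A \emph{population} is a list of $N$ pairs of fixed real potential outcomes $(Y_i(0),Y_i(1))$. The treated set $S$ is uniform among the subsets of size $m$, where $1\le m<N$. We observe $S$, the values $Y_i(1)$ for $i\in S$, and the values $Y_i(0)$ for $i\notin S$. Write
\[
n=N-m,\qquad p=\frac mN,\qquad k=\frac1m+\frac1n=\frac1{Np(1-p)} .
\]
SATT and SATC are the averages of $Y_i(1)-Y_i(0)$ over $S$ and over its complement. For $\omega\in[0,1]$ the estimand is
\[
\tau_\omega=\omega\,\mathrm{SATT}+(1-\omega)\,\mathrm{SATC},
\]
and $\tau_p$ is SATE. The difference-in-means is $\td$, and its error is $D=\td-\tau_\omega$.

Fix $\alpha\in(0,1/2)$ and let $z=\Phi^{-1}(1-\alpha/2)$, where $\Phi$ and $\phi$ are the standard normal distribution and density functions. An \emph{interval} is any interval-valued function $I$ of the data, possibly randomized, and $|I|$ is its length. It is \emph{bounded} if its endpoints are almost surely finite. It is \emph{valid} for a population if $\Pr(\tau_\omega\in I)\ge1-\alpha$.

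For $j=0,1$, let $F_j$, $Q_j$, $\sigma_j^2$ and $R_j$ be the distribution function, quantile function, variance and range of the $N$ values $Y_i(j)$. Hats denote the same quantities for the outcomes observed in arm $j$. All these variances are divided by the number of values. With $u$ uniform on $(0,1)$, define
\begin{align*}
s^2&=\Var\{\omega Q_0(u)+(1-\omega)Q_1(u)\},\qquad
\hat s^2=\Var\{\omega \hat Q_0(u)+(1-\omega)\hat Q_1(u)\},\\
R&=\omega R_0+(1-\omega)R_1 .
\end{align*}
By the Hoeffding--Fr\'echet inequality, $s^2$ is the largest variance of $\omega Y(0)+(1-\omega)Y(1)$ over all couplings of $F_0$ and $F_1$. For SATT, $s=\sigma_0$ and $\hat s=\hat\sigma_0$. For SATE, $ks^2$ is the bound of \citet{agl}, up to the factor $N/(N-1)$.

Statements about asymptotic length, but never our coverage guarantees, use the condition
\begin{equation}\label{eq:reg}
s>0\qquad\text{and}\qquad \varepsilon\equiv\sqrt k\,R/s\to0 .
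\end{equation}
For SATT this is equivalent to the regularity condition in Theorem 4.2 of \citet{sst}.

\section{Theory}\label{sec:theory}

We first treat SATT, then the general class, and then the lower bound. The intervals use the following constants. For $\alpha_*\in(0,\alpha]$ and an integer $r\ge0$, let $z_*=\Phi^{-1}(1-\alpha_*/2)$ and
\begin{equation}\label{eq:c}
c(\alpha_*,r)=(1+z)\{r+4+(1+z_*)^2\}+z\left(1+6/\sqrt{\alpha_*}\right).
\end{equation}
For $0\le q<\alpha$, let
\begin{equation}\label{eq:C}
C(q,r)=\frac{\alpha}{\alpha-q}\;c\left(\frac{\alpha-q}{1-q},\,r\right).
\end{equation}

\subsection{Inference on SATT (and SATC) without assumptions}

\begin{theorem}\label{thm:satt}
Let the estimand be SATT.
\begin{enumerate}
\item If $p<\alpha$, then the interval
\[
\td\pm\left\{z\,\hat\sigma_0\sqrt k+2\,C(p,1)\,k\,\hat R_0\right\}
\]
is valid for every population. Its expected length is at most $2z\sigma_0\sqrt k+4C(p,1)kR_0$.
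\item For each design with $p\le\alpha$ there is an explicit bounded interval $I$, valid for every population, such that $|I|/(2z\sigma_0\sqrt k)\to1$ in probability along every sequence satisfying \eqref{eq:reg}.
\item If $p>\alpha$, then no bounded interval is valid for every population.
\end{enumerate}
The proof is in Appendix \ref{app:threshold}.
\end{theorem}

Exchanging the two arms gives the same result for SATC, with $1-p$ in place of $p$. The first term in part 1 is the half-width of the interval of \citet{sst}. So for $p\le\alpha$ their asymptotic length is attained with a guarantee that has no hypothesis. Remark 1 below explains how \eqref{eq:reg} can be replaced by the weakest condition for asymptotic normality.

\subsection{Inference on a general class of average treatment effects}

We start from the decomposition of \citet{sst}, written for a general weight.

\begin{lemma}\label{lem:decomp}
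Let $Z_i=\omega Y_i(0)+(1-\omega)Y_i(1)$. Then
\[
D=\frac1m\sum_{i\in S}Z_i-\frac1n\sum_{i\notin S}Z_i=k\sum_{i\in S}(Z_i-\bar Z),
\qquad
\sigma^2\equiv\Var(D)\le\bar\sigma^2\equiv\frac{N}{N-1}\,ks^2 .
\]
The proof is in Appendix \ref{app:s}.
\end{lemma}

A \emph{swap} exchanges the assignments of one treated unit and one control unit. A prime denotes the value of a quantity after a swap. A swap changes $D$ by at most $\Delta\equiv kR$. The next lemma shows that $\hat s$ is accurate and stable, with no smoothness assumption on the marginals.

\begin{lemma}\label{lem:s}
For every population:
\begin{enumerate}
\item[(a)] $\E\hat s^2\le s^2$, \ $\E(s-\hat s)_+^2\le kR^2$, \ and \ $\E(\hat s-s)^2\le2s\sqrt kR$.
\item[(b)] Every swap satisfies $|\hat s-\hat s'|\le\sqrt kR$. A uniformly random swap satisfies $\E[(\hat s-\hat s')_+^2\mid S]\le k^2R^2$.
\item[(c)] $\hat s\le s/\sqrt{p(1-p)}$.
\end{enumerate}
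The proof is in Appendix \ref{app:s}.
\end{lemma}

In place of the central limit theorem we use a Bernstein-type inequality whose leading term is exactly Gaussian. Its second part allows for estimating $s$ and for conditioning on a few units.

\begin{lemma}\label{lem:tail}
For every population:
\begin{enumerate}
\item[(a)] $\Pr\{D>t\sigma+(4+t^2)\Delta\}\le1-\Phi(t)$ for all $t\ge0$, and likewise for $-D$.
\item[(b)] Let $L=(\bar\sigma-\sqrt k\,\hat s)_+$ and $\alpha_*\in(0,\alpha]$. Conditionally on any possible assignment of a fixed set of at most $r$ units,
\[
\Pr\{|D|+zL>t\bar\sigma+c(\alpha_*,r)\Delta\}\le2\{1-\Phi(t)\}\qquad\text{for }0\le t\le z_* .
\]
\end{enumerate}
The proof is in Appendix \ref{app:tail}.
\end{lemma}

Call a statistic $\hat R\ge0$ a \emph{$(q,r)$ range bound} for a population if $\hat R\ge R$ on an event that has probability at least $1-q$ and is determined by the assignments of a fixed set of at most $r$ units. These units may depend on the population, and the researcher need not know them. If the outcomes are known to lie in an interval, its length is a $(0,0)$ range bound.

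\begin{theorem}\label{thm:general}
Let $\omega$, $m$ and $N$ be arbitrary, and let $\hat R$ be a $(q,r)$ range bound for the population.
\begin{enumerate}
\item If $q<\alpha$, then the interval
\begin{equation}\label{eq:interval}
\td\pm\left\{z\,\hat s\sqrt k+C(q,r)\,k\,\hat R\right\}
\end{equation}
is valid. Its expected length is at most $2zs\sqrt k+2C(q,r)\,k\,\E\hat R$.
\item If $q=\alpha$, let $\alpha_*=\alpha/2$ and $c=c(\alpha_*,r)$. Then the following interval is valid:
\[
\td\pm\left\{z\,\hat s\sqrt k+5c\,k\hat R+\hat R\cdot\one\left[4c\sqrt k\,\hat R\ge(z_*-z)\sqrt{p(1-p)}\,\hat s\right]\right\}.
\]
\item Suppose that $q$ and $r$ are fixed, $s>0$, and $\sqrt k\,\hat R/s\to0$ in probability. In case 2, suppose also that $p$ is bounded away from $0$ and $1$. Then $|I|/(2zs\sqrt k)\to1$ in probability.
\end{enumerate}
The proof is in Appendix \ref{app:general}.
\end{theorem}

When no range is known, some restriction on the extreme outcomes may be needed, and we can say exactly how much. Arrange the $2N$ numbers $\omega|Y_i(0)|$ and $(1-\omega)|Y_i(1)|$ as $M_1\ge M_2\ge\cdots$. For $1\le r\le N$ and $\kappa\ge1$, let $\mathcal P(r,\kappa)$ be the class of populations with $M_1\le\kappa M_r$. In particular, $\mathcal P(1,\kappa)$ contains every population. Using falling factorials, define
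\[
q_r=\max_{a+b=r}\frac{(m)_a\,(n)_b}{(N)_r},
\]
where only $b=0$ is allowed if $\omega=1$, and only $a=0$ if $\omega=0$.

\begin{theorem}\label{thm:threshold}
A bounded interval that is valid throughout $\mathcal P(r,\kappa)$ exists if and only if $q_r\le\alpha$. When it exists, it can be chosen so that $|I|/(2zs\sqrt k)\to1$ in probability whenever $r$ and $\kappa$ are fixed and $\sqrt k\,M_1/s\to0$. The proof is in Appendix \ref{app:threshold}.
\end{theorem}

For $0<\omega<1$ we have $q_1=\max(p,1-p)>\alpha$. Hence SATT and SATC are the only members of the class that ever admit a bounded interval without assumptions. In a large balanced experiment $q_r$ is close to $2^{-r}$. At the 95\% level it then suffices that the five most extreme outcomes be within a known factor of each other, and four do not suffice.

\subsection{The shortest possible interval}

We now show that $2zs\sqrt k$ is the optimal length. Let $\Pi_N$ be a sequence of populations, and let $s$ refer to $\Pi_N$. For $\gamma>0$, let $\cN_N(\gamma)$ consist of the populations of size $N$ with the following properties:
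\begin{enumerate}
\item[(i)] for $j=0,1$, every value of $Y(j)$ occurs among the values of $Y(j)$ in $\Pi_N$;
\item[(ii)] both marginal distribution functions are uniformly within $\gamma$ of those of $\Pi_N$;
\item[(iii)] the value of $s$ is at most $1+\gamma$ times its value in $\Pi_N$.
\end{enumerate}
Let $\cN^\circ_N(\gamma)$ be the subset in which the \emph{joint} distribution function is also uniformly within $\gamma$ of that of $\Pi_N$.

\begin{theorem}\label{thm:lower}
Let $\Pi_N$ satisfy \eqref{eq:reg}, where $\omega$ and $p$ may vary arbitrarily with $N$, and fix $\gamma>0$. If a sequence of intervals satisfies
\[
\liminf_N\ \inf_{\cN_N(\gamma)}\Pr(\tau_\omega\in I_N)\ge1-\alpha,
\qquad\text{then}\qquad
\liminf_N\ \sup_{\cN^\circ_N(\gamma)}\frac{\E|I_N|}{2zs\sqrt k}\ge1 .
\]
The proof is in Appendix \ref{app:lower}.
\end{theorem}

The bound is attained. Take $\hat R$ in \eqref{eq:interval} to be the value of $R$ in $\Pi_N$. That interval is valid throughout $\cN_N(\gamma)$, with expected length at most $(1+\gamma+o(1))\,2zs\sqrt k$. The interval in part 1 of Theorem \ref{thm:satt} does the same for SATT without knowledge of $R$, if $p$ stays bounded away from $\alpha$.

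The supremum in Theorem \ref{thm:lower} is over populations whose joint distribution is close to that of $\Pi_N$. Thus a valid interval cannot adapt to a favorable dependence between the potential outcomes, even when the true variance of $D$ is far below $ks^2$.

\section{Analytical examples}\label{sec:analytic}

\subsection{Location-scale outcomes}

If $F_0$ and $F_1$ differ only in location and scale, then $s=\omega\sigma_0+(1-\omega)\sigma_1$. For SATE, the optimal length is then that of the interval obtained by averaging the endpoints of the intervals for SATT and SATC \citep[Theorem 4.3]{sst}. By Theorem \ref{thm:lower}, no other statistic improves on it, whatever the true correlation between the potential outcomes.

\subsection{Binary outcomes}

If the outcomes are binary with means $p_0\le p_1$, then
\[
s^2=\omega^2p_0(1-p_0)+(1-\omega)^2p_1(1-p_1)+2\omega(1-\omega)\,p_0(1-p_1).
\]
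Take $p_0=0.1$, $p_1=0.2$, $\omega=p=1/2$ and $\alpha=0.05$. Then $s\approx0.320$ and $C(0,0)<93$. With $\hat R=1$, the second term of \eqref{eq:interval} adds about $29\%$ to the length at $N=10^6$ and about $3\%$ at $N=10^8$. At the larger size, the finite-sample interval is about $7\%$ shorter than the asymptotic interval based on Neyman's variance estimator.

\section{Super-population model}\label{sec:super}

The coverage guarantees hold for each fixed population, so they survive any sampling of the units that is independent of the assignment. In particular, for $p\le\alpha$ the intervals of Theorem \ref{thm:satt} are valid even if the outcomes have no mean. Suppose that the units are independent and identically distributed, that $Y(0)$ has finite positive variance, and that $p$ converges to a positive limit. Then $R_0/\sqrt N\to0$ almost surely, so \eqref{eq:reg} holds and the interval in part 2 has the normal length asymptotically. Nothing comparable is possible for the population average effect \citep{bs}.

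\section{Comments}\label{sec:comments}

\emph{Remark 1.} For SATT with $p$ bounded away from $0$ and $1$, condition \eqref{eq:reg} is equivalent to the Lindeberg condition of \citet{hajek}, which is necessary and sufficient for $D/\sigma$ to be asymptotically standard normal. When $p\to0$ it is stronger, but then a standard conformal construction closes the gap (compare \citealp{lz}).

Let $K=\lfloor N/m\rfloor$ and $j=\lfloor\alpha K/2\rfloor\ge1$. Draw $K-1$ disjoint groups of $m$ controls at random, and order their means as $\mu_{(1)}\le\dots\le\mu_{(K-1)}$. The mean of $Y(0)$ over $S$ is exchangeable with these means, so it lies in $[\mu_{(j)},\mu_{(K-j)}]$ with probability at least $1-\alpha$. This gives a valid interval for SATT. The group means are negatively associated \citep{jp}, so their empirical distribution function has pointwise variance at most $1/\{4(K-1)\}$. If $p\to0$ and $D/\sigma$ is asymptotically standard normal, their standardized quantiles therefore converge to the normal ones, and $|I|/(2z\sigma_0\sqrt k)\to1$ in probability. This argument needs $K\to\infty$, so it does not cover fixed $p$.

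Combining it with Theorem \ref{thm:satt}, for any sequence of designs in which $p\le\alpha$ converges, there are intervals that are always valid and have the normal length whenever the central limit theorem holds.

\emph{Remark 2.} The second term of \eqref{eq:interval} cannot in general be of smaller order than $k$. Let the outcomes be known to lie in $[0,1]$, let $p>2\alpha$ and $\omega>0$, and consider the population of zeros, for which $s=0$. Changing $Y_1(0)$ to $1$ leaves the data unchanged when unit $1$ is treated, and then moves $\tau_\omega$ to $-\omega/m$. Under the zero population, an interval valid for both populations must therefore contain both $0$ and $-\omega/m$ with probability at least $p-2\alpha$. Its expected length is at least $(p-2\alpha)\omega/m$.

\emph{Remark 3.} \citet{sst} choose $\omega$ to minimize the variance of $D$, which depends on the unidentified correlation between the potential outcomes. By Theorem \ref{thm:lower}, the weight that admits the shortest valid interval minimizes $s$ instead. Let $c_H$ be the covariance of $Q_0(u)$ and $Q_1(u)$. That weight is the projection onto $[0,1]$ of $(\sigma_1^2-c_H)/(\sigma_0^2+\sigma_1^2-2c_H)$. If the denominator is zero, all weights are equally good.

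\emph{Remark 4.} Conditioning on $m$ extends the coverage results to Bernoulli assignment with a common probability. They also apply after a prespecified function of the covariates is subtracted from both potential outcomes.

\section{Discussion}\label{sec:discussion}

For every mixture of SATT and SATC, the shortest asymptotic length of a valid interval is $2zs\sqrt k$, and finite-sample coverage costs nothing to first order. What it does require is some control of the extreme outcomes. For SATT with $p\le\alpha$, the randomization supplies that control by itself.

The results have limits. The constants in \eqref{eq:c} and \eqref{eq:C} are not optimized, and the intervals are close to the normal length only in very large experiments. The weight $\omega$ must be fixed in advance. The lower bound is asymptotic and local minimax, and it concerns intervals that use no covariates.

\section*{\LARGE Appendix: Proofs}
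\appendix

If $R=0$, then $D=s=\hat s=0$, and the three lemmas and Theorem \ref{thm:general} are trivial. In their proofs we assume $R>0$, so that $s>0$. We write $\|X\|=(\E X^2)^{1/2}$.

\section{Proofs of Lemmas \ref{lem:decomp} and \ref{lem:s}}\label{app:s}

\subsection*{Lemma \ref{lem:decomp}}
The quantity $\td-\mathrm{SATT}$ is the difference between the means of $Y(0)$ over $S$ and over its complement. The quantity $\td-\mathrm{SATC}$ is the same difference for $Y(1)$. Averaging with weights $\omega$ and $1-\omega$ gives the formula for $D$. The variance formula for simple random sampling gives $\sigma^2=k\sum_i(Z_i-\bar Z)^2/(N-1)$, and $\sum_i(Z_i-\bar Z)^2\le Ns^2$.

\subsection*{Lemma \ref{lem:s}(a)}
We use only the two properties
\begin{equation}\label{eq:two}
\E\hat F_j(x)=F_j(x),\qquad \Var\hat F_j(x)\le kF_j(x)\{1-F_j(x)\}.
\end{equation}
A mixture of couplings is a coupling of the mixed marginals, and the variance of a mixture is at least the average of the variances. Hence $s^2$ is a concave function of $(F_0,F_1)$, and $\E\hat s^2\le s^2$.

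Let $h$ be the function $\omega Q_0+(1-\omega)Q_1$, centered and divided by $s$. It is nondecreasing, with $\int_0^1h=0$ and $\int_0^1h^2=1$. The function $\Lambda(u)=\int_u^1h$ is concave and vanishes at $0$ and $1$. By the Cauchy--Schwarz inequality, $0\le\Lambda(u)\le\sqrt{u(1-u)}$. For any distribution $F$ of bounded support with quantile function $Q$, Fubini's theorem gives $\int_0^1hQ=\int\Lambda(F(x))\,dx$. Since $\hat s\ge\int h\{\omega\hat Q_0+(1-\omega)\hat Q_1\}$, we obtain
\[
s-\hat s\le\omega\int\{\Lambda(F_0)-\Lambda(\hat F_0)\}\,dx+(1-\omega)\int\{\Lambda(F_1)-\Lambda(\hat F_1)\}\,dx .
\]
For $0<u<1$ and $0\le v\le1$, concavity gives $\Lambda(v)\ge\Lambda(u)\min\{v/u,(1-v)/(1-u)\}$. Therefore
\[
\Lambda(u)-\Lambda(v)\le\frac{\sqrt{u(1-u)}}{\min(u,1-u)}\,|u-v| .
\]
By \eqref{eq:two}, the positive part of each integrand has $L^2$ norm at most $\sqrt k$. The integrand for arm $j$ vanishes outside an interval of length $R_j$. Minkowski's inequality gives $\|(s-\hat s)_+\|\le\sqrt kR$. Finally,
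\[
\E(\hat s-s)^2=\E\hat s^2-s^2+2s\,\E(s-\hat s)\le2s\sqrt kR .
\]

\subsection*{Lemma \ref{lem:s}(b)}
This is a self-bounding property of the kind used by \citet{mp} for the sample variance. To bound $(\hat s-\hat s')_+$ we may assume $\hat s>0$. Let $\hat h$ be $\omega\hat Q_0+(1-\omega)\hat Q_1$, centered and divided by $\hat s$. Partition $(0,1)$ into $n$ intervals $B_j$ of length $1/n$, one for each control $j$, with $\hat Q_0=Y_j(0)$ on $B_j$. Partition it likewise into $m$ intervals $A_i$, one for each treated unit $i$, with $\hat Q_1=Y_i(1)$ on $A_i$.

Now swap $i$ and $j$. Replacing $\hat Q_0$ by $Y_i(0)$ on $B_j$ and $\hat Q_1$ by $Y_j(1)$ on $A_i$ gives a coupling of the new empirical distributions. The standard deviation of the weighted sum under this coupling is at most $\hat s'$, and at least its inner product with $\hat h$. Hence
\[
(\hat s-\hat s')_+\le\omega R_0\Big|\int_{B_j}\hat h\Big|+(1-\omega)R_1\Big|\int_{A_i}\hat h\Big| .
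\]
We have $(\int_{B_j}\hat h)^2\le n^{-1}\int_{B_j}\hat h^2$. This is at most $1/n\le k$, and its average over $j$ is at most $1/n^2\le k^2$. The same holds for $A_i$, with $m$ in place of $n$. Both claims follow, the first by also applying the bound to the reverse swap.

\subsection*{Lemma \ref{lem:s}(c)}
We have $\hat\sigma_0^2\le\sigma_0^2/(1-p)$ and $\hat\sigma_1^2\le\sigma_1^2/p$. Also $\hat s\le\omega\hat\sigma_0+(1-\omega)\hat\sigma_1$, and $s^2\ge\omega^2\sigma_0^2+(1-\omega)^2\sigma_1^2$. The Cauchy--Schwarz inequality gives the claim.

\section{Proof of Lemma \ref{lem:tail}}\label{app:tail}

\subsection*{A test function}
Fix $t\ge0$ and $\delta>0$. Put $a=1-\Phi(t)$ and $x=t+(3+t^2)\delta$. We construct a Lipschitz function $\Psi$, with $0\le\Psi\le1$ and $|\Psi'|\le1$, such that
\begin{equation}\label{eq:cert}
\Psi'(v)\le w\Psi(w)+a-\one[v>x]\qquad\text{whenever }w\ge v-\delta .
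\end{equation}
All derivatives are left derivatives.

Let $f(y)=a\Phi(y)/\phi(y)$ for $y\le t$ and $f(y)=(1-a)\{1-\Phi(y)\}/\phi(y)$ for $y>t$. With $g(y)=yf(y)$, this function solves Stein's equation
\[
f'(y)=g(y)+a-\one[y>t].
\]
It is known that $0<f\le\sqrt{2\pi}/4$, that $|f'|\le1$, and that $g$ is increasing \citep[Lemma 2.3]{cgs}. Because $\Phi(y)/\phi(y)=\int_0^\infty e^{yu-u^2/2}du$, the function $f$ is increasing and convex on $(-\infty,t]$, and decreasing on $[t,\infty)$. In particular $g>-a$ everywhere.

Put $\lambda=1+t\delta$, so that $x=3\delta+\lambda t$. Let $\Psi=f\circ\psi$, where
\[
\psi(v)=\begin{cases}
v-\delta,& v\le\delta,\\
0,&\delta<v\le2\delta,\\
(v-2\delta)/\lambda,&2\delta<v\le x-\delta,\\
t,&x-\delta<v\le x,\\
t+v-x,&v>x.
\end{cases}
\]
The function $\psi$ is continuous, with $0\le\psi'\le1$ and $\psi(v)\le v-\delta$. Write $y=\psi(v)$ and $\tilde y=\psi(w)$. Then $w\ge y$ and $w\Psi(w)\ge g(\tilde y)>-a$. This proves \eqref{eq:cert} on the two flat pieces, where $\Psi'(v)=0$.

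On the other pieces, $\Psi'(v)\le g(y)+a-\one[v>x]$. If $w\ge v$, then \eqref{eq:cert} follows from $g(\tilde y)\ge g(y)$. Three cases with $v-\delta\le w<v$ remain.
\begin{itemize}
\item If $v\le\delta$, then $\tilde y\le y\le0$, so $wf(\tilde y)\ge yf(\tilde y)\ge g(y)$.
\item If $v>x$, then $t\le\tilde y\le y$, so again $wf(\tilde y)\ge yf(\tilde y)\ge g(y)$.
\item If $2\delta<v\le x-\delta$, then $0\le y\le t$ and $0\le y-\tilde y\le\delta/\lambda$. By convexity,
\[
wf(\tilde y)+a\ge y\left\{f(y)-\frac\delta\lambda f'(y)\right\}+a\ge\left(1-\frac{t\delta}\lambda\right)f'(y)=\frac{f'(y)}\lambda=\Psi'(v).
\]
\end{itemize}
This proves \eqref{eq:cert}.

\subsection*{A tail bound for perturbations of $D$}
Assume $\sigma>0$. Let $U\ge0$ be a function of $S$ such that any swap changes $X=D+U$ by at most $\Delta_1>0$. Let $S'$ arise from $S$ by a uniformly random swap. We show that for $t\ge0$,
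\begin{equation}\label{eq:pert}
\Pr\{X>t\sigma+(4+t^2)\Delta_1\}\le1-\Phi(t)+\frac1\sigma\left\{\E U+\frac{\|U-U'\|}{\sqrt{2k}}\right\}.
\end{equation}
Rescale so that $\sigma=1$, and take $\delta=\Delta_1$ in the construction above. The pair $(S,S')$ is exchangeable, and $\E[D-D'\mid S]=kD$. Hence $\E[DG]=\E[(D-D')(G-G')]/(2k)$ for any function $G$ of $S$. In particular $\E(D-D')^2=2k$. Let $\xi$ be an independent uniform variable on $(0,1)$ and put $V=\xi X+(1-\xi)X'$. Taking $G=\Psi(X)$ gives
\begin{equation}\label{eq:stein}
\E[D\Psi(X)]=\frac{\E[(D-D')^2\Psi'(V)]}{2k}+\frac{\E[(D-D')(U-U')\Psi'(V)]}{2k}.
\end{equation}
The last term has absolute value at most $\|U-U'\|/\sqrt{2k}$.

The first term equals $\E\Psi'(V^*)$, where $V^*$ has the law of $V$ under the measure with density $(D-D')^2/(2k)$. We couple $V^*$ with $X$ as in \citet{gr}. The density depends only on the swapped pair $(i,j)$. Given that pair, $S=H\cup\{i\}$ and $S'=H\cup\{j\}$, where $H$ is a uniform subset of size $m-1$ of the other units. Draw $(i,j)$ from the reweighted law, and independently draw a uniform treated set $S_0$. Remove $i$ and $j$ from $S_0$. If $m$ units remain, delete one at random, and if $m-2$ remain, add a random unit from outside $S_0$. By symmetry the result $H$ is uniform. Each of $H\cup\{i\}$ and $H\cup\{j\}$ is within one swap of $S_0$. Thus $|V^*-X(S_0)|\le\delta$.

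Apply \eqref{eq:cert} with $v=V^*$ and $w=X(S_0)$, take expectations, and use \eqref{eq:stein}:
\[
\Pr(X>x+\delta)\le\Pr(V^*>x)\le a+\E[X\Psi(X)]-\E\Psi'(V^*)\le a+\E U+\frac{\|U-U'\|}{\sqrt{2k}} .
\]
This is \eqref{eq:pert}. Taking $U=0$ proves part (a), which is trivial if $\sigma=0$. The argument applies equally to $-D$.

\subsection*{Proof of part (b)}
Since $s\le R/2$ and $\sqrt k\ge1/(N-1)$, we have $\bar\sigma-\sqrt k\,s\le\sqrt k\,s/\{2(N-1)\}\le\Delta/4$. Lemma \ref{lem:s} therefore gives
\[
\|L\|\le\tfrac54\Delta,\qquad |L-L'|\le\Delta,\qquad \E[(L'-L)_+^2\mid S]\le k\Delta^2 .
\]
Fix $t_0\in[0,z_*]$. Put $a_0=1-\Phi(t_0)\ge\alpha_*/2$ and $\beta=1+2/\sqrt{a_0}$. By Markov's inequality, $\Pr(L>\beta\Delta)\le a_0/2$. We claim that
\begin{equation}\label{eq:oneside}
\Pr\{D+zL>t_0\sigma+c(\alpha_*,0)\Delta\}\le a_0 .
\end{equation}
If $\sigma=0$, then $D=0$, and the claim follows from $c(\alpha_*,0)\ge z\beta$. So assume $\sigma>0$.

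Let $U=z(L-\beta\Delta)_+$. Then $D+zL\le D+U+z\beta\Delta$, and a swap changes $D+U$ by at most $(1+z)\Delta$. The inequality $(y-b)_+\le y^2/(4b)$ gives $\E U\le25z\Delta/(64\beta)$. Next, $U'>U$ forces $L>(\beta-1)\Delta$. By exchangeability,
\[
\|U-U'\|^2=2\,\E(U'-U)_+^2\le2z^2k\Delta^2\Pr\{L>(\beta-1)\Delta\}\le\frac{2z^2k\Delta^2\,(5/4)^2}{(\beta-1)^2}.
\]
The braces in \eqref{eq:pert} are thus at most $2z\Delta/(\beta-1)=z\sqrt{a_0}\,\Delta$. Alternatively, we can combine part (a) with $\Pr(L>\beta\Delta)\le a_0/2$. Taking the better of the two bounds, for all $t\ge0$,
\[
\Pr\big(D+zL>t\sigma+\{(1+z)(4+t^2)+z\beta\}\Delta\big)\le1-\Phi(t)+e,
\]
where $e=\min\{z\sqrt{a_0}\,\Delta/\sigma,\ a_0/2\}$.

Choose $t$ with $1-\Phi(t)=a_0-e$. The normal hazard rate is at least $\sqrt{2/\pi}$ on $[0,\infty)$, so
\[
t-t_0\le-\sqrt{\pi/2}\,\log(1-e/a_0)\le2e/a_0 .
\]
Hence $t\le1+z_*$ and $(t-t_0)\sigma\le2z\Delta/\sqrt{a_0}$. The threshold above is then at most
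\[
t_0\sigma+\left[(1+z)\{4+(1+z_*)^2\}+z\left(1+4/\sqrt{a_0}\right)\right]\Delta\le t_0\sigma+c(\alpha_*,0)\Delta .
\]
This proves \eqref{eq:oneside}. Adding the same bound for $-D$ and using $\sigma\le\bar\sigma$ proves (b) for $r=0$.

Finally, prescribe the assignments of at most $r$ units. Starting from a uniform $S$, give these units their prescribed assignments. Then restore the size $m$ by adding or deleting other units uniformly at random. By symmetry the result has the conditional law of $S$, and it is within $r$ swaps of $S$. Each swap changes $|D|+zL$ by at most $(1+z)\Delta$. Since $c(\alpha_*,r)=c(\alpha_*,0)+r(1+z)$, part (b) follows.

\section{Proof of Theorem \ref{thm:general}}\label{app:general}

\subsection*{Parts 1 and 2}
In part 1, let $\alpha_*=(\alpha-q)/(1-q)$, $c=c(\alpha_*,r)$ and $C=C(q,r)$. In part 2, let $C=5c$. In both parts,
\begin{equation}\label{eq:balance}
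qc\le(1-q)\,\alpha_*\,(C-c).
\end{equation}
Let $E$ be the event in the definition of a range bound, and put $\eta=\Delta/\bar\sigma$. Since $\sqrt k\,\hat s\ge\bar\sigma-L$, the interval can miss $\tau_\omega$ only if
\[
|D|+zL>z\bar\sigma+Ck\hat R .
\]
The right side is always at least $(z-c\eta)\bar\sigma+c\Delta$. On $E$ it is at least $t_1\bar\sigma+c\Delta$, where $t_1=z+(C-c)\eta$. Lemma \ref{lem:tail}(b) applies conditionally on $E$ and on its complement. We distinguish two cases.

\emph{Case $t_1<z_*$.} Given $E^c$, the probability of a miss is at most
\[
2\{1-\Phi(z-c\eta)\}\le\alpha+2\phi(0)c\eta .
\]
(If $z<c\eta$, the left side exceeds $1$.) The normal hazard rate is increasing, so $\phi(z_*)\ge\phi(0)\alpha_*$. Given $E$, the probability of a miss is therefore at most
\[
2\{1-\Phi(t_1)\}\le\alpha-2\phi(0)\,\alpha_*(C-c)\eta .
\]
Since $\Pr(E^c)\le q$, inequality \eqref{eq:balance} shows that the total is at most $\alpha$.

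\emph{Case $t_1\ge z_*$.} In part 1, the probability of a miss given $E$ is at most $\alpha_*$. The total is at most $q+(1-q)\alpha_*=\alpha$. In part 2, the case assumption reads $4c\Delta\ge(z_*-z)\bar\sigma$. By Lemma \ref{lem:s}(c), on $E$ we have
\[
4c\sqrt k\,\hat R\ge(z_*-z)\,s\ge(z_*-z)\sqrt{p(1-p)}\,\hat s .
\]
So on $E$ the half-width is at least $\hat R\ge R\ge|D|$, and the interval covers. The total is at most $q=\alpha$.

The bound on the expected length follows from $\E\hat s\le s$.

\subsection*{Part 3}
Since $\hat R\ge R$ with probability at least $1/2$, the hypothesis implies \eqref{eq:reg}. Lemma \ref{lem:s}(a) gives $\E(\hat s/s-1)^2\le2\varepsilon\to0$. The term proportional to $k\hat R$ is negligible relative to $s\sqrt k$. The indicator in part 2 is zero with probability tending to one.

\section{Proofs of Theorems \ref{thm:satt} and \ref{thm:threshold}}\label{app:threshold}

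\subsection*{Parts 1 and 2 of Theorem \ref{thm:satt}}
Let $\mu$ be a median of the $N$ values $Y_i(0)$, and let unit $i_*$ maximize $|Y_i(0)-\mu|$. Then $R_0\le2|Y_{i_*}(0)-\mu|$. Since $m<N/2$, the control group always contains a value that is at least $\mu$ and a value that is at most $\mu$. Whenever $i_*$ is a control, it follows that $\hat R_0\ge|Y_{i_*}(0)-\mu|$. Thus $2\hat R_0$ is a $(p,1)$ range bound for every population, and it never exceeds $2R_0$.

Part 1 now follows from Theorem \ref{thm:general}. For part 2, apply that theorem with $q=\alpha/2$ if $p\le\alpha/2$, and with $q=\alpha$ if $\alpha/2<p\le\alpha$.

\subsection*{Sufficiency in Theorem \ref{thm:threshold}}
Let $\hat R$ be $4\kappa$ times the largest observed value among the $2N$ numbers $\omega|Y_i(0)|$ and $(1-\omega)|Y_i(1)|$. Select $r$ largest of these numbers, taking them from the arm with nonzero weight if $\omega\in\{0,1\}$. If one of them is observed, then $\hat R\ge4\kappa M_r\ge4M_1\ge R$.

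If two of them belong to the same unit, one is always observed. Otherwise, suppose that $a$ are control outcomes and $b$ are treated outcomes. All are hidden with probability $(m)_a(n)_b/(N)_r\le q_r$. So $\hat R$ is a $(q_r,r)$ range bound, and $\hat R\le4\kappa M_1$.

Apply Theorem \ref{thm:general} with $q=\alpha/2$ if $q_r\le\alpha/2$, and with $q=\alpha$ otherwise. For fixed $r$ and $N\to\infty$, the number $q_r$ differs by $o(1)$ from the $r$th power of $p$, $1-p$ or $\max(p,1-p)$, according to $\omega$. Hence $\alpha/2<q_r\le\alpha$ keeps $p$ away from $0$ and $1$, as part 3 of that theorem requires.

\subsection*{Necessity in Theorem \ref{thm:threshold}, and part 3 of Theorem \ref{thm:satt}}
Let $(a,b)$ attain $q_r$. Set $\omega Y_i(0)=M$ for $a$ units, set $(1-\omega)Y_i(1)=-M$ for $b$ other units, and set all remaining potential outcomes to zero. This population is in $\mathcal P(r,\kappa)$ for every $M>0$. With probability $q_r$, the first $a$ units are treated and the other $b$ are controls. On that event all observed outcomes are zero, while $\tau_\omega=-M(a/m+b/n)$. The conditional law of the interval does not depend on $M$. As $M\to\infty$, a bounded interval therefore misses with probability at least $q_r-o(1)$. Validity forces $q_r\le\alpha$. The case $\omega=r=1$ is part 3 of Theorem \ref{thm:satt}.

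\section{Proof of Theorem \ref{thm:lower}}\label{app:lower}

We draw the population at random from a one-parameter family, and show that predicting $\tau_\omega$ amounts to estimating the parameter. The symbols $Q_j$, $F_j$, $s$, $R$ and $\varepsilon$ refer to $\Pi_N$. The function $h$ is as in Appendix \ref{app:s}, so $|h|\le R/s$.

\subsection*{The family}
For $\theta\in\mathbb R$, define on $(0,1)$
\[
g_1=1+\frac{\theta h}{m\sqrt k},\qquad g_0=1-\frac{\theta h}{n\sqrt k}.
\]
Then $|g_j-1|\le|\theta|\varepsilon$ and $|g_1-g_0|\le|\theta|\varepsilon$. For bounded $\theta$ and large $N$, these are probability densities. Independently of $S$, draw independent and identically distributed pairs $(W_{i0},W_{i1})$ with marginal densities $g_0$ and $g_1$. Let $\tilde\Pi$ be the population with potential outcomes $Q_j(W_{ij})$.

The observed data are a function of $S$, of $W_{i1}$ for $i\in S$, and of $W_{i0}$ for $i\notin S$. Let $P_\theta$ be the joint law of these variables and of any auxiliary randomization. It does not depend on how $W_{i0}$ and $W_{i1}$ are coupled, and we will use two different couplings.

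Under any coupling, $\tilde\Pi\in\cN_N(\gamma)$ with probability tending to one, uniformly for bounded $\theta$. Property (i) always holds. Property (ii) follows from $|g_j-1|\le|\theta|\varepsilon$ and the uniform Glivenko--Cantelli theorem. For (iii), let $s_\theta$ be the value of $s$ for the laws of $Q_0(W_{i0})$ and $Q_1(W_{i1})$. Each $F_j$ is a mixture that gives weight $1/(1+|\theta|\varepsilon)$ to the corresponding law. Concavity gives $s_\theta^2\le(1+|\theta|\varepsilon)s^2$. The marginals of $\tilde\Pi$ are empirical distributions of $N\ge1/k$ independent draws, so they satisfy \eqref{eq:two} with respect to those laws. By the proof of Lemma \ref{lem:s}(a), the value of $s$ for $\tilde\Pi$ is $s_\theta+o_P(s)$.

\subsection*{Coverage}
Use a maximal coupling of $g_0$ and $g_1$. On the event $W_{i0}\ne W_{i1}$, the two variables have subdensities $(g_0-g_1)_+$ and $(g_1-g_0)_+$. Hence
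\[
\E\{Q_j(W_{i0})-Q_j(W_{i1})\}^2\le2\int|g_1-g_0|\Big(Q_j-\int Q_j\Big)^2\le2|\theta|\varepsilon\sigma_j^2 .
\]
Define
\[
H=\frac1{\sqrt k}\Big\{\frac1m\sum_{i\in S}h(W_{i1})-\frac1n\sum_{i\notin S}h(W_{i0})\Big\},
\qquad e=\frac{D}{s\sqrt k}-(H-\theta),
\]
where $D$ is the error in $\tilde\Pi$. Given $S$, we have $\E D=0$ and $\E H=\theta$, so $\E e=0$.

Up to a constant, $Z_i-s\,h(W_{i1})$ equals $\omega\{Q_0(W_{i0})-Q_0(W_{i1})\}$. Likewise, up to a constant, $Z_i-s\,h(W_{i0})$ equals $(1-\omega)\{Q_1(W_{i1})-Q_1(W_{i0})\}$. Both $\omega\sigma_0$ and $(1-\omega)\sigma_1$ are at most $s$, and the units are independent. It follows that $\E e^2\le2|\theta|\varepsilon\to0$.

By the definition of $e$,
\[
\frac{\tau_\omega-\td}{s\sqrt k}+H=\theta-e .
\]
Fix $\eta>0$. Let $J_N$ be the interval $(I_N-\td)/(s\sqrt k)+H$, extended by $\eta$ at each end. It is a statistic in the experiment $(P_\theta)$, and it does not involve $\theta$. The coverage hypothesis gives
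\begin{equation}\label{eq:cover}
\liminf_NP_\theta(\theta\in J_N)\ge1-\alpha\qquad\text{for every }\theta .
\end{equation}

\subsection*{Length}
Now use a second coupling. Choose uniform variables $(U_0,U_1)$ such that $(Q_0(U_0),Q_1(U_1))$ has the joint law of $\Pi_N$. Let $W_j$ be the $U_j$-quantile of the density $g_j$. The joint distribution function of $(Q_0(W_0),Q_1(W_1))$ is uniformly within $2|\theta|\varepsilon$ of that of $\Pi_N$. So $\tilde\Pi\in\cN^\circ_N(\gamma)$ with probability tending to one, uniformly for bounded $\theta$.

Let $B_N=\sup_{\cN^\circ_N(\gamma)}\E|I_N|/(s\sqrt k)$, and fix $M,K>0$. Uniformly for $|\theta|\le M+K$,
\[
\int_{-M}^MP_\theta(x\in J_N)\,dx=\E_\theta\big|J_N\cap[-M,M]\big|\le B_N+2\eta+o(1),
\]
where the equality is the identity of \citet{pratt}. Integrating over $\theta$ gives
\begin{equation}\label{eq:pratt}
\int_{-M}^M\int_{-K}^KP_{x+u}(x\in J_N)\,du\,dx\le2(M+K)\{B_N+2\eta+o(1)\}.
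\end{equation}

\subsection*{The Gaussian limit}
Fix $x$. The likelihood ratio of $P_{x+u}$ to $P_x$ is $\prod_i(1+u\zeta_i)$, where
\[
\zeta_i=\frac{h(W_{i1})}{m\sqrt k\,g_1(W_{i1})}\quad(i\in S),\qquad
\zeta_i=-\frac{h(W_{i0})}{n\sqrt k\,g_0(W_{i0})}\quad(i\notin S),
\]
and the densities are taken at $\theta=x$. Under $P_x$ and given $S$, the $\zeta_i$ are independent with mean zero. They are bounded by $2\varepsilon$ for large $N$, and their total variance tends to one. Hence $G_N=\sum_i\zeta_i$ is asymptotically standard normal, and the log likelihood ratio is $uG_N-u^2/2+o_P(1)$.

Take a subsequence along which the inner integral in \eqref{eq:pratt} tends to its lower limit. Pass to a further subsequence along which $(\one[x\in J_N],G_N)$ converges in law under $P_x$ to some $(\chi,G)$. By \eqref{eq:cover}, $\E\chi\ge1-\alpha$. By Fatou's lemma, that lower limit is at least $\E[\chi\,w(G)]$, where
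\[
w(y)=\int_{-K}^Ke^{uy-u^2/2}\,du .
\]
The function $w$ is positive, even, and increasing in $|y|$. Subject to $\E\chi\ge1-\alpha$, the expectation is therefore smallest for $\chi=\one[|G|\le z]$. Its value is then
\[
\ell(K)=\int_{-z}^z\int_{-K}^K\phi(y-u)\,du\,dy .
\]
Applying Fatou's lemma to the outer integral in \eqref{eq:pratt} yields
\[
\liminf_NB_N+2\eta\ge\frac{M}{M+K}\,\ell(K).
\]
Let $M\to\infty$, then $K\to\infty$, and then $\eta\to0$. Since $\ell(K)\to2z$, we conclude that $\liminf_NB_N\ge2z$. \qed

\end{document}
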